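\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\P}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Co}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\check H}
\newcommand{\oB}{B^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\flc}{finite local complexity}

\begin{document}

\title[Pattern equivariant cohomology]{Pattern equivariant cohomology without finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Delone set of \flc, pattern equivariant differential forms compute the real \v Cech cohomology of the hull. We extend this theorem to all uniformly discrete sets by letting the forms depend on small displacements of the points, and we give a version with arbitrary coefficients. We also prove a converse: the displacements can be set to zero only for Delone sets of \flc. Without \flc, the top cohomology of the bounded pattern equivariant forms over $\RR^n$ has uncountable dimension. The weakly pattern equivariant cohomology has uncountable dimension in every degree from $1$ to $n$, unless the set is fully periodic.
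\end{abstract}

\maketitle

\section{Introduction}

Kellendonk \cite{Ke} proposed to describe the cohomology of a point pattern $\P\subset\RR^n$ by the differential forms whose value at $x$ is determined by a patch of fixed radius around $x$. His main theorem, proved with Putnam in \cite{KP}, says that these forms compute the real \v Cech cohomology of the continuous hull when $\P$ is a Delone set of \flc. Sadun \cite{Sa} obtained arbitrary coefficients by using cochains. Rand \cite{Ra} and Walton \cite{Wa} treated patterns which have \flc\ up to rigid motions. Trevi\~no \cite{Tr} showed that for self-similar tilings and related solenoids, sufficient transversal H\"older regularity may replace finite range.

None of these results covers modulated crystals, tilings with fault lines or amorphous structures. For particular families of such patterns the \v Cech cohomology has been computed through inverse limits \cite{FS}. The pattern equivariant theory available in this setting has been the weak one \cite{JS}, which is a different invariant.

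In this note we remove both hypotheses of Kellendonk's theorem, \flc\ and relative denseness (Theorem~\ref{thm1}). To do so we apply his notion of equivariance to all small displacements of $\P$ at once. We then show that the displacements are needed: freezing them preserves the cohomology if and only if the two hypotheses hold (Theorem~\ref{thm2}). Passing to weakly equivariant forms does not help either (Theorem~\ref{thm3}). This last result proves an expectation of Boulmezaoud and Kellendonk \cite{BK}, that the weak cohomology of an aperiodic tiling is always infinitely generated; examples were given in \cite{BK,JS}.

Several of the tools are borrowed. Once the definition is in place, Theorem~\ref{thm1} follows the sheaf theoretic proof of de Rham's theorem. Our cochains are of Alexander--Spanier type, and forms in the positions of the points of an infinite configuration are familiar from analysis on configuration spaces \cite{ADL}. The converse theorems combine Baire's theorem with a comparison of bulk and boundary, an idea which goes back to the theory of amenability, cf.\ \cite{BW}.

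\section{Displacements, $\P$-equivariant forms and cohomology}

The potential felt by a particle in a solid is obtained by applying a rule to the positions of the nearby atoms. That rule still makes sense when the atoms are moved slightly. This matters if patches never repeat exactly. Equivariance with respect to $\P$ alone is then an empty condition, whereas equivariance for all displaced patterns still ties similar patches together.

Throughout, $n\ge1$ and $\P\subset\RR^n$ is non-empty and uniformly discrete. We choose the unit of length so that distinct points have distance at least $1$. We write $B_r(x)$ and $\oB_r(x)$ for closed and open balls, omitting $x$ if it is $0$. The set $\P$ is a Delone set if it meets all balls of some fixed radius. It has \flc\ if $(\P-\P)\cap B_r$ is finite for every $r$, or equivalently if it has finitely many patches of each radius up to translation.

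Call two sets \emph{$(r,\delta)$-close} if every point of either set which lies in $B_r$ has distance less than $\delta$ from the other set. Let $\D$ be the space of all subsets of $\RR^n$ whose points are at least $\frac12$ apart. The sets $(r,\delta)$-close to $S$ form a base of open neighbourhoods of $S$ for a compact metrizable topology on $\D$, the Chabauty--Fell topology. The \emph{continuous hull} $\M_\P$ is the closure of $\{\P-x\mid x\in\RR^n\}$ in $\D$. For Delone sets of \flc\ this is the hull used in \cite{Ke}; see \cite{BL}.

For $0<\eps\le\frac1{10}$ let
$$E_\eps=\RR^n\times\prod_{p\in\P}\oB_\eps .$$
An element $e=(x,u)$ consists of the position of an observer and a displacement of each point. The observer sees the pattern
$$S(e)=\{q_p\mid p\in\P\}\in\D,\qquad q_p=p+u_p-x .$$
A tangent vector is a pair $X=(\xi,w)$ with $w_p=0$ for all but finitely many $p$. It gives the point $q_p$ the \emph{velocity} $w_p-\xi$. A form on $E_\eps$ is \emph{smooth} if over each bounded open subset of $\RR^n$ it is a smooth form in $x$ and finitely many $u_p$.

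\begin{definition}\label{def1}
A smooth $k$-form $\omega$ on $E_\eps$ is \emph{strongly $\P$-equivariant} if there is an $r>0$, called a \emph{range} of $\omega$, such that
$$\omega_e(X_1,\dots,X_k)=\omega_{e'}(X_1',\dots,X_k')$$
whenever $B_r\cap S(e)=B_r\cap S(e')$ and, for each $i$, the vectors $X_i$ and $X_i'$ give the points of this set the same velocities.
\end{definition}

These forms are closed under products. They are also closed under $d$. Indeed, suppose that $e,e'$ and the vectors $X_i,X_i'$, $0\le i\le k$, agree in the above sense on $B_{r+1}$. For small $t$ the maps $t\mapsto e+\sum t_iX_i$ and $t\mapsto e'+\sum t_iX_i'$ then pull $\omega$ back to the same form. So $d\omega$ has range $r+1$.

For an abelian group $G$, a \emph{strongly $\P$-equivariant $k$-cochain} is a $G$-valued function $c(x;u^0,\dots,u^k)$, defined for $(x,u^i)\in E_\eps$, which for some $r$ depends only on the sets $B_r\cap S(x,u^i)$, $0\le i\le k$. Its coboundary is $\sum_i(-1)^ic(x;u^0,\dots,\widehat{u^i},\dots,u^{k+1})$.

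\begin{definition}
The complex $\A_\P$ is the direct limit, under restriction as $\eps\to0$, of the complexes of strongly $\P$-equivariant forms on $E_\eps$. The complex $\Co_\P(G)$ is the corresponding direct limit of cochains.
\end{definition}

Neither definition refers to the hull.

\begin{theorem}\label{thm1}
For every uniformly discrete set $\P\subset\RR^n$ there is a canonical isomorphism of graded algebras
$$H^*(\A_\P)\cong\cH^*(\M_\P;\RR).$$
For every abelian group $G$ there is a canonical isomorphism $H^*(\Co_\P(G))\cong\cH^*(\M_\P;G)$.
\end{theorem}

We compare this with the theory of \cite{Ke}. There a form $\alpha$ over $\RR^n$ is strongly $\P$-equivariant, with range $r$, if $\alpha(x)=\alpha(y)$ whenever $B_r\cap(\P-x)=B_r\cap(\P-y)$. Let $\Omega_{\P,b}$ be the complex of those smooth strongly $\P$-equivariant forms over $\RR^n$ whose coefficients are bounded together with all their derivatives. For a Delone set of \flc\ boundedness is automatic, so $\Omega_{\P,b}$ is Kellendonk's complex. The inclusion $\iota(x)=(x,0)$ freezes the displacements and defines a chain map $\iota^*:\A_\P\to\Omega_{\P,b}$ (boundedness is checked after Lemma~\ref{lem2}).

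\begin{theorem}\label{thm2}
For a uniformly discrete set $\P\subset\RR^n$ the following are equivalent.
\begin{enumerate}
\item $\P$ is a Delone set of \flc.
\item $\iota^*$ induces an isomorphism $\cH^*(\M_\P;\RR)\to H^*(\Omega_{\P,b})$.
\item This map is surjective in degree $n$.
\end{enumerate}
If $\P$ does not have \flc, then $H^n(\Omega_{\P,b})$ has uncountable dimension, and so is not even abstractly isomorphic to $\cH^n(\M_\P;\RR)$.
\end{theorem}

The implication (1)$\Rightarrow$(2) recovers the theorem of \cite{Ke,KP}. In the last assertion we use that the real \v Cech cohomology of a compact metrizable space has at most countable dimension, since such a space has a cofinal sequence of finite open covers.

Finally, let $\Omega_{\P,w}$ be the complex of \emph{weakly $\P$-equivariant} forms. These are the smooth forms over $\RR^n$ whose coefficients, and all derivatives of them, have the form $x\mapsto F(\P-x)$ with $F\in C(\M_\P)$. If the periods of $\P$ span $\RR^n$, this is the de Rham complex of the torus $\M_\P$.

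\begin{theorem}\label{thm3}
If the periods of $\P$ do not span $\RR^n$, then $H^k(\Omega_{\P,w})$ has uncountable dimension for every $k$ with $1\le k\le n$.
\end{theorem}

Theorem~\ref{thm1} is proved in Section~\ref{sec4}, and the other two in Section~\ref{sec5}. From now on $\rho\ge0$ is a smooth function supported in $B_1$ with integral $1$.

\section{Examples}

\subsection{Classes of degree greater than $n$}
Identify $\RR^2$ with $\CC$ and place a diatomic molecule at each site of a square lattice:
$$\P=\{10k\pm e^{i\vartheta_k}\mid k\in\ZZ^2\}.$$
On $E_\eps$ let $c_k=(c_k^1,c_k^2)$ be the midpoint of the $k$-th molecule of $S(e)$, and let $\theta_k\in\RR/\pi\ZZ$ be its direction. The molecules and their relative lattice positions can be read off locally from $S(e)$. For each finite ordered set $\emptyset\ne A\subset\ZZ^2$ we therefore obtain a closed strongly $\P$-equivariant form
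$$\omega_A=\sum_{k}\rho(c_k)\,dc_k^1\wedge dc_k^2\wedge\bigwedge_{a\in A}d\theta_{k+a}.$$

Suppose that $(\vartheta_k)$ has a dense orbit under the shift on $(\RR/\pi\ZZ)^{\ZZ^2}$. Take $L$ large, and consider the configurations of angles which are $L\ZZ^2$-periodic and vanish outside $A+L\ZZ^2$. These and their translates form a family in $\M_\P$ parametrized by a torus of dimension $2+|A|$. Elements of $\A_\P$ can be pulled back to this torus by means of the local forms $\omega^Q$ of Section~\ref{sec4}. Only the terms with $k\in L\ZZ^2$ contribute to the integral of $\omega_A$, which is $\pm\pi^{|A|}$. Hence the hull has cohomology in every degree above $2$, where no complex of forms over $\RR^2$ can detect it.

The same happens in degree $3$ for the modulation $\vartheta_k=k_1\gamma_1+k_2\gamma_2$ with $\gamma_1,\gamma_2,\pi$ rationally independent. The hull is then a $3$-torus, and $\omega_{\{0\}}$ generates its top cohomology.

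\subsection{Infinitesimal displacements do not suffice}
One might hope to replace the forms in $\A_\P$ by their Taylor series at $u=0$. Let $\P$ be obtained from $2\ZZ$ by moving the point $2^j$ to $2^j+2^{-j}$ for every $j\ge2$, and number its points in increasing order. For $\lambda>0$ choose a smooth function $g$ which vanishes on $(-\infty,0]$ and equals $c_j=e^{-\lambda j^2}$ near each $2^{-j}$. Put
$$\omega_\lambda=\sum_i g(q_{i+1}-q_i-2)\,\rho(q_i)\,dq_i .$$
Then $d\omega_\lambda$ vanishes to infinite order at $u=0$, so the Taylor series of $\omega_\lambda$ is closed. The integral of $\iota^*\omega_\lambda$ across the $j$-th defect is $-c_j$. On the other hand, a strongly equivariant function on $\RR$ takes the same value at all points $3\cdot2^j$ with $j$ large. So no non-trivial linear combination of the $\omega_\lambda$ becomes exact. The complex of Taylor series thus has a first cohomology of uncountable dimension.

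\subsection{Unbounded forms}
Boundedness cannot be omitted from Theorem~\ref{thm2}. Let $\P\subset\RR$ have gaps of length $1$ to the left of $0$. To the right let the gaps be pairwise distinct numbers in $(1,2]$ which approximate every finite sequence in $[1,2]$. The hull consists of all sets with gaps in $[1,2]$, and it deformation retracts onto the circle of translates of $\ZZ$.

A strongly equivariant form $f\,dx$ is periodic far to the left, and all other large patches occur only once. So $f\,dx$ has a strongly equivariant, possibly unbounded, primitive exactly if its mean on the left vanishes. The complex of all strongly equivariant forms therefore has the cohomology of a circle too. This hull is not minimal, and we do not know whether such a coincidence can occur for a minimal one.

\section{$\P$-equivariant forms and the continuous hull}\label{sec4}

\subsection{Proof of Theorem~\ref{thm1}}
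We use the following standard result \cite[II.3.7, 4.7, 5.10, 6.6]{Go}. On a compact Hausdorff space, the global sections of a resolution of the constant sheaf $G$ by fine sheaves compute the \v Cech cohomology with coefficients in $G$. If the resolution is a sheaf of differential graded algebras, its product induces the cup product.

We treat forms and cochains together, with $G=\RR$ in the case of forms. For a non-empty convex open subset $D$ of a Euclidean space, let $K^k(D)$ be either the space of smooth $k$-forms on $D$ or the group of all functions $D^{k+1}\to G$. In both cases $K^*(D)$ is a resolution of $G$. For forms this is the Poincar\'e lemma. For cochains a contraction is given by inserting a fixed point of $D$ as the first argument.

For $Q\in\M_\P$, $r>0$ and $0<\delta\le\frac14$ put
$$D(Q,r,\delta)=\prod_{q\in Q\cap B_r}\oB_\delta(q).$$
The empty product is a point. We regard an element $z=(z_q)$ also as a finite set belonging to $\D$. Let $N(Q,r,\delta)\subset\D$ be the open set of all $S$ which meet each of these balls. Such an $S$ meets each ball exactly once, which defines a continuous map $N(Q,r,\delta)\to D(Q,r,\delta)$. Define
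$$\K_Q^*=\varinjlim_{r\to\infty,\ \delta\to0}K^*(D(Q,r,\delta)).$$

If $Q'\in\M_\P\cap N(Q,r,\delta)$, then forgetting points maps $D(Q',r',\delta')$ into $D(Q,r,\delta)$ for large $r'$ and small $\delta'$. So each $\alpha\in K^*(D(Q,r,\delta))$ has a germ $\alpha_{Q'}\in\K^*_{Q'}$. If two such elements have the same germ at $Q'$, they agree on some $D(Q',r',\delta')$, and hence have the same germs on $\M_\P\cap N(Q',r',\delta')$. Therefore the $\K_Q^*$ are the stalks of a complex of sheaves $\K^*$ on $\M_\P$, whose sections are locally of the form $Q'\mapsto\alpha_{Q'}$. Since direct limits are exact, $\K^*$ is a resolution of the constant sheaf $G$.

\begin{lemma}\label{lem1}
Given open subsets of $\D$ which cover $\M_\P$, there are finitely many functions $\varphi_i$ on $\D$, each supported in one of these sets, with $\sum\varphi_i=1$ near $\M_\P$. They depend only on $B_r\cap S$ for some $r$. They can be chosen either smooth in the positions of the points or with values in $\{0,1\}$. In particular, the sheaves $\K^k$ are fine.
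\end{lemma}

\begin{proof}
The functions $S\mapsto\sum_{s\in S}\psi(s)$, $\psi\in C_c^\infty(\RR^n)$, are continuous and separate the points of the compact space $\D$. Hence they generate its topology. Composing finitely many of them with bump functions, and using compactness of $\M_\P$, we find $b_1,\dots,b_m\ge0$, each supported in one of the given sets, such that $b=\sum b_i$ is positive on $\M_\P$. In the smooth case take $\varphi_i=b_i\,h(b)$, where $h$ is smooth and $h(t)=1/t$ near $b(\M_\P)$. In the other case take the indicator function of $\{b_i>0,\ b_1=\dots=b_{i-1}=0\}$.

Now multiply forms by the smooth $\varphi_i$, and cochains by the $\{0,1\}$-valued $\varphi_i$ evaluated at the first argument. This gives endomorphisms of $\K^k$ which are supported in $\supp\varphi_i$ and add up to the identity.
\end{proof}

\begin{lemma}\label{lem2}
The complex of global sections of $\K^*$ is canonically isomorphic to $\A_\P$ in the case of forms, and to $\Co_\P(G)$ in the case of cochains. For forms the isomorphism preserves products.
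\end{lemma}

\begin{proof}
We phrase the argument for forms. For cochains, read $k+1$ patterns in place of one pattern with $k$ velocity fields. The only other change is noted at the end.

Let $\omega$ be defined on $E_\eps$ with range $r$, and let $Q\in\M_\P$. Choose $x$ such that $\P-x$ is $(r+2,\eps/2)$-close to $Q$. Given $z\in D(Q,r+1,\eps/2)$, move the point of $\P-x$ next to $q$ to the position $z_q$, for each $q\in Q\cap B_{r+1}$, and leave the other points fixed. This defines an affine map $j:D(Q,r+1,\eps/2)\to E_\eps$ with $B_r\cap S(j(z))=B_r\cap z$. Put $\omega^Q=j^*\omega$. By equivariance,
\begin{equation}\label{eq1}
\omega_e(X_1,\dots,X_k)=\omega^Q_z(Y_1,\dots,Y_k)
\end{equation}
whenever $B_r\cap S(e)=B_r\cap z$ and $X_i,Y_i$ give these points the same velocities. In particular $\omega^Q$ does not depend on $x$, and its germ at $Q$ does not depend on $r$ or $\eps$.

Suppose that $Q'\in\M_\P$ is $(r+2,\eps/4)$-close to $Q$. Forgetting points maps $D(Q',r+2,\eps/4)$ to the domains of both $\omega^Q$ and $\omega^{Q'}$, without changing the points in $B_r$. By \eqref{eq1} the two pull-backs agree. So the germs of the $\omega^Q$ form a global section $\sigma(\omega)$. Being defined by pull-backs, $\sigma$ commutes with $d$ and with products.

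\emph{Injectivity.} If $\sigma(\omega)=0$, then each $\omega^Q$ vanishes on $D(Q,r+1,\delta_Q)$ for some $\delta_Q\le\eps/2$. Choose finitely many $Q$ such that every element of $\M_\P$ is $(r+2,\delta_Q/2)$-close to one of them. Let $\eps'$ be the least of the corresponding numbers $\delta_Q/2$. For $e=(x,u)\in E_{\eps'}$ choose such a $Q$ for $\P-x$. Then $B_r\cap S(e)=B_r\cap z$ for some $z\in D(Q,r+1,\delta_Q)$. By \eqref{eq1}, $\omega$ vanishes on $E_{\eps'}$.

\emph{Surjectivity.} Let $s$ be a global section. Cover $\M_\P$ by open sets $O_i\subset N(Q_i,r_i,\delta_i)$ such that on $\M_\P\cap O_i$ the section is given by some $\alpha_i\in K^k(D(Q_i,r_i,\delta_i))$. After re-indexing, Lemma~\ref{lem1} gives finitely many $\varphi_i$ with $\supp\varphi_i\subset O_i$. Let $z_i(e)\in D(Q_i,r_i,\delta_i)$ be the point determined by $S(e)$ when $S(e)\in N(Q_i,r_i,\delta_i)$. The form
\begin{equation}\label{eq2}
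\omega=\sum_i\varphi_i(S(e))\,z_i^*\alpha_i ,
\end{equation}
with each term extended by zero, is smooth and strongly equivariant on $E_\eps$. Its image is $\sum\varphi_is=s$.

For cochains the $i$-th term is
$$\varphi_i(S(x,u^0))\,\alpha_i\big(z_i(x,u^0),\dots,z_i(x,u^k)\big).$$
This is defined for small $\eps$, because $\supp\varphi_i$ has compact image in $D(Q_i,r_i,\delta_i)$ and corresponding points of the $k+1$ patterns are less than $2\eps$ apart.
\end{proof}

The two lemmas prove Theorem~\ref{thm1}. Integration of forms over affine simplices is a morphism between the two resolutions of $\RR$, so the two isomorphisms of the theorem correspond under integration. Moreover, every element of $\A_\P$ has a representative \eqref{eq2}, in which each $\alpha_i$ is evaluated only on a compact set. Hence $\iota^*\omega$ is bounded together with all its derivatives, as claimed earlier.

\subsection{Patterns which are not point sets}
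If one is content with forms built from local averages, there is a formal analogue for arbitrary patterns. Let $V=(V_i)$ be a finite or countable family of bounded, uniformly continuous real functions on $\RR^n$. Let $\M_V$ be the closure of its translates under locally uniform convergence of each component; it is compact. Any closed set is covered by taking for $V$ its distance function, truncated at $1$. A pattern with labels $\ell(p)$ in the Hilbert cube is covered by the functions $\sum_p\rho(3(x-p))$ and $\sum_p\ell_i(p)\rho(3(x-p))$.

Let $E_\eps(V)$ consist of the pairs $(x,u)$ with $u_i$ continuous and $\sup_i\|u_i\|_\infty<\eps$. Each finite dimensional subspace $W\subset\bigoplus_iC_c^\infty(\RR^n)$ defines a smooth map
$$a_W:E_\eps(V)\to W^*,\qquad a_W(x,u)(\psi)=\sum_i\int(V_i+u_i)(x+y)\,\psi_i(y)\,dy .$$
Let $\A_V$ be the direct limit, as $\eps\to0$, of the complexes of all forms $a_W^*\alpha$, where $W$ is arbitrary and $\alpha$ is a smooth form on $W^*$.

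\begin{proposition}
$H^*(\A_V)\cong\cH^*(\M_V;\RR)$.
\end{proposition}

\begin{proof}
Let $K_W$ be the closure of $a_W(\RR^n\times\{0\})$. The map $a_W$ is affine in $u$ with surjective linear part. It is therefore a submersion onto $K_W+\eps U$, where $U\subset W^*$ is a bounded open neighbourhood of $0$. For fixed $W$ the direct limit is thus the complex of germs of forms along $K_W$, which computes $\cH^*(K_W;\RR)$. The averages separate the points of $\M_V$, so $\M_V=\varprojlim K_W$. Finally, \v Cech cohomology turns inverse limits of compact Hausdorff spaces into direct limits \cite[X.3]{ES}.
\end{proof}

\section{Forms over $\RR^n$ and finite local complexity}\label{sec5}

\subsection{Freezing the displacements}

\begin{lemma}\label{lem3}
If $\P$ is a Delone set of \flc, then $\iota^*:\A_\P\to\Omega_{\P,b}$ is a chain homotopy equivalence.
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(\RR^n)$, $\psi\ge0$, positive on a ball so large that $\sum_p\psi(q_p)>0$ on $E_\eps$. Put
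$$\mu_p=\frac{\psi(q_p)}{\sum_{p'}\psi(q_{p'})},\qquad \pi(e)=x-\sum_p\mu_pu_p ,$$
and define $h:[0,1]\times E_\eps\to E_\eps$ by $h_t(e)=\big((1-t)x+t\pi(e),\,(1-t)u\big)$. Then $h_0$ and $\pi\circ\iota$ are identity maps, and $h_1=\iota\circ\pi$. We have
\begin{equation}\label{eq3}
q_p(h_t(e))=(1-t)q_p+t\sum_{p'}\mu_{p'}\,(p-p'+q_{p'}),
\end{equation}
and this point is less than $2\eps$ away from $q_p$.

Given $r$, choose $R\ge r+1$ with $\supp\psi\subset B_R$. Then choose $\eps$ so small that distinct elements of the finite set $(\P-\P)\cap B_{2R+1}$ are more than $4\eps$ apart. For $q_p,q_{p'}\in B_R$ the vector $p-p'$ is then determined by $q_p-q_{p'}$, from which it differs by less than $2\eps$. By \eqref{eq3}, the points of $B_r\cap S(h_t(e))$, their velocities and their $t$-derivatives are determined by $t$ and by the points of $B_R\cap S(e)$ with their velocities. The same holds for $d\pi$, which is minus the velocity of $p-\pi(e)=q_p(h_1(e))$ for any $p$ with $\mu_p>0$.

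Consequently $\pi^*$ maps $\Omega_{\P,b}$ to $\A_\P$, and $I\omega=\int_0^1 (i_{\partial/\partial t}h^*\omega)\,dt$ maps $\A_\P$ to itself. We have $\iota^*\pi^*=\mathrm{id}$ and $\pi^*\iota^*-\mathrm{id}=dI+Id$.
\end{proof}

\subsection{Infinite local complexity}
Write $dx=dx_1\wedge\dots\wedge dx_n$. For a compactly supported continuous function $g$ on $\RR^n$ consider the pair potential
$$f_g(x)=\sum_{p,p'\in\P}g(p'-p)\,\rho(x-p).$$
The form $f_g\,dx$ belongs to both $\Omega_{\P,b}$ and $\Omega_{\P,w}$.

\begin{proposition}\label{prop}
If $\P$ does not have \flc, the classes of the forms $f_g\,dx$ span a subspace of $H^n(\Omega_{\P,b})$ of uncountable dimension.
\end{proposition}

\begin{proof}
We compare two nearly equal large patches. The pair potentials detect every place where they differ, while an exact form detects only such places near the boundary.

\emph{Step 1: flexible pairs.} There are $p_j,p_j'\in\P$ such that the differences $p_j'-p_j$ are bounded and pairwise distinct. Passing to a subsequence, we may assume that $Q_j=\P-p_j$ converges to some $Q$ and that $p_j'-p_j\to a$. Then $0,a\in Q$. Each $q\in Q$ is the limit of points $q(j)\in Q_j$, which are uniquely determined for large $j$. By a diagonal argument we may assume that, for each pair $q,q'\in Q$, the equation
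$$q'(j)-q(j)=q'-q$$
either holds for all large $j$ or fails for all large $j$. Call the pair \emph{rigid} in the first case and \emph{flexible} in the second. The pair $0,a$ is flexible.

Let $Y_r$ be the set of $q\in Q$ which belong to a flexible pair $q,q'$ with $|q-q'|\le r$. Put $m_r(N)=\#(Y_r\cap B_N)$. For $r\ge|a|$ the exponent
$$\gamma(r)=\limsup_{N\to\infty}\frac{\log m_r(N)}{\log N}$$
lies in $[0,n]$, because $Q$ is uniformly discrete. Fix $r\ge|a|$ with $\gamma(r)>\sup\gamma-\frac12$. We claim that for all $r'\ge r$ and $c\ge1$
\begin{equation}\label{eq4}
\liminf_{N\to\infty}\frac{m_{r'}(N+c)-m_{r'}(N-c)}{m_r(N)}=0 .
\end{equation}
Indeed, there are arbitrarily large $L$ with $m_r(L)\ge L^{\gamma(r)-1/8}$ and $m_{r'}(3L)\le L^{\gamma(r)+5/8}$. There are at least $L/2c$ disjoint shells $\{N-c<|y|\le N+c\}$ with $L\le N\le2L$. One of them contains at most $2cL^{\gamma(r)-3/8}$ points of $Y_{r'}$. For this $N$ the quotient in \eqref{eq4} is at most $2cL^{-1/4}$.

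\emph{Step 2: a uniform bound.} Let $Z$ be the Banach space of continuous functions vanishing outside $B_{r+1}$. Suppose that the classes of the forms $f_g\,dx$, $g\in Z$, are spanned by those belonging to a sequence $g_1,g_2,\ldots\in Z$. For an integer $R\ge r$, let $Z_R$ be the set of $g\in Z$ for which
\begin{equation}\label{eq5}
f_g\,dx=\sum_{i\le R}c_if_{g_i}\,dx+d\eta ,
\end{equation}
where $|c_i|\le R$, the form $\eta$ has range $R$, and its coefficients and their first derivatives are bounded by $R$. The sets $Z_R$ are convex and symmetric, and their union is $Z$. By Baire's theorem the closure of one of them contains a ball of radius $\kappa>0$ around $0$. For this $R$, every continuous linear functional $\Lambda$ on $Z$ satisfies
\begin{equation}\label{eq6}
\kappa\|\Lambda\|\le\sup_{g\in Z_R}|\Lambda(g)| .
\end{equation}

\emph{Step 3: the bulk.} Fix $N\ge1$. Choose a smooth $\chi:\RR^n\to[0,1]$ which equals $1$ on $B_{N+2}$, is supported in $B_{N+3}$ and has $|\nabla\chi|\le2$. Put
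$$\lambda_j(g)=\int\chi(x)f_g(x+p_j)\,dx,\qquad \Lambda_{jl}=\lambda_j-\lambda_l .$$
The function $w(s)=\int\chi(x)\rho(x-s)\,dx$ is non-negative, equals $1$ on $B_{N+1}$ and vanishes outside $B_{N+4}$. Let $T=Q\cap B_{N+r+6}$. For large $j$ and all $g\in Z$,
\begin{equation}\label{eq7}
\lambda_j(g)=\sum_{q,q'\in T}w(q(j))\,g\big(q'(j)-q(j)\big).
\end{equation}

Consider the flexible pairs in $T$ with $|q-q'|\le r$. For large $j$ the vector $q'(j)-q(j)$ is close to $q'-q$ but different from it. So it lies in $\oB_{r+1}$ and outside the finite set $T-T$. For such a $j$ choose $g\in Z$, $0\le g\le1$, equal to $1$ at all these vectors and vanishing near $T-T$. By \eqref{eq7} we have $\lambda_j(g)\ge m_r(N)$, while $\lambda_l(g)=0$ for large $l$. Thus
\begin{equation}\label{eq8}
\|\Lambda_{jl}\|\ge m_r(N)\quad\text{for all large $j$ and all $l\ge l_0(j)$.}
\end{equation}

\emph{Step 4: the boundary.} Let $g\in Z_R$ and insert \eqref{eq5} into $\Lambda_{jl}(g)$. By \eqref{eq7}, each $\Lambda_{jl}(g_i)$ tends to $0$ as $j,l\to\infty$. By Stokes' theorem the remaining term is
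$$-\int d\chi\wedge\big(\eta(\cdot+p_j)-\eta(\cdot+p_l)\big).$$

Let $x\in\supp d\chi$, and suppose first that all pairs in $Q\cap B_{R+1}(x)$ are rigid. For large $j$ the vector $v_j=q(j)-q$ is then the same for all $q$ in this set; put $v_j=0$ if the set is empty. It follows that
$$B_R\cap(Q_j-x-v_j)=B_R\cap(Q-x)$$
for large $j$. Only finitely many points of $Q$ are involved as $x$ varies, so this holds uniformly in $x$, and $v_j\to0$ uniformly. Since $\eta$ has range $R$, we get $\eta(x+v_j+p_j)=\eta(x+v_l+p_l)$. The bound on the derivatives of $\eta$ shows that the integrand at these points tends to $0$, uniformly in $x$ and $\eta$.

Every other $x\in\supp d\chi$ lies within distance $R+1$ of a point $q\in Y_{2R+2}$. This point satisfies $N-c<|q|\le N+c$ with $c=R+4$. The integrand is bounded in terms of $n$ and $R$. Hence
$$\limsup_{j,l\to\infty}\ \sup_{g\in Z_R}|\Lambda_{jl}(g)|\le C\big(m_{2R+2}(N+c)-m_{2R+2}(N-c)\big),$$
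where $C$ depends only on $n$ and $R$. By \eqref{eq6} and \eqref{eq8}, the right hand side is at least $\kappa\,m_r(N)$ for every $N$. This contradicts \eqref{eq4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Lemma~\ref{lem3} and Theorem~\ref{thm1} give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Proposition~\ref{prop} gives the last assertion, and shows that (3) implies \flc.

It remains to see that (3) fails if $\P$ misses arbitrarily large balls. Suppose that $dx=\iota^*\omega+d\eta$, where $\omega$ and $\eta$ have range $r$. Take a point $y$ with $B_{r+1}(y)\cap\P=\emptyset$. Near $y$ the coefficients of $\eta$ are constant, so $d\eta$ vanishes at $y$. So does $\iota^*\omega$, because for an empty patch Definition~\ref{def1} allows us to replace all tangent vectors by $0$. This is a contradiction.
\end{proof}

\subsection{Weakly equivariant forms}

\begin{proof}[Proof of Theorem~\ref{thm3}]
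The supremum norms of the derivatives make $\Omega_{\P,w}^{k-1}$ and the space of closed forms in $\Omega_{\P,w}^k$ into Fr\'echet spaces. Suppose that $H^k(\Omega_{\P,w})$ has at most countable dimension. Then the space of closed forms is a countable union of subspaces $d\Omega_{\P,w}^{k-1}\oplus W$ with $W$ finite dimensional. By Baire's theorem one of them is not meagre. By the open mapping theorem there are then $s$ and $C$ such that every exact $\beta\in\Omega_{\P,w}^k$ has a primitive $\eta$ with
\begin{equation}\label{eq9}
\|\eta\|_\infty\le C\|\beta\|_{C^s}.
\end{equation}

Choose orthonormal coordinates in which all periods of $\P$ satisfy $x_1=0$, and let $N\ge4$. The compact set $\{\P-z\mid |z|\le4N,\ z_1\ge N/2\}$ does not contain $\P$. Choose a continuous $b:\M_\P\to[0,1]$ which vanishes on this set and has $b(\P)=1$. Put
$$F(Q)=\max_{|y|\le N}\,b(Q-y)\,(N-|y|).$$
Then $F\in C(\M_\P)$, and $x\mapsto F(\P-x)$ is $1$-Lipschitz and at least $N-|x|$. Let $f$ be the convolution of this function with $\rho$. It is weakly $\P$-equivariant, and its derivatives of positive order are bounded independently of $N$. So for
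$$\beta=d(f\,dx_2\wedge\dots\wedge dx_k)$$
the norm $\|\beta\|_{C^s}$ is bounded independently of $N$. For $k=1$ this means $\beta=df$.

Consider the $k$-dimensional box $\Pi=[0,2N]\times[0,N/2n]^{k-1}\times\{0\}$. On its face $x_1=0$ we have $f\ge N/2-1$. On its face $x_1=2N$ we have $f=0$, by the choice of $b$. Hence
$$\Big|\int_\Pi\beta\Big|\ge(N/2-1)(N/2n)^{k-1}.$$
By Stokes' theorem and \eqref{eq9}, this integral is at most a constant times the volume of $\partial\Pi$, which is $O(N^{k-1})$. For large $N$ this is impossible.
\end{proof}

\end{document}
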